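\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}

\title{Exact growth rate and divergence of the guiding center\\ slow manifold in loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burby showed that guiding center motion is, to all orders in the mass-to-charge ratio $\ep$, motion on a formal slow manifold in loop space. I study the series defining this manifold when the magnetic field $B$ is analytic. Its $n$th coefficient is at most $n!\,R^{-n}e^{o(n)}$, where $R$ is the radius of analyticity of the leading-order mirror motion in complex gyrophase. Truncation therefore gives a manifold that is invariant up to $e^{-\kappa/\ep}$ for every $\kappa<R$. The constant $R$ is exact at almost every point whose nearest singularity is a transversal complex zero of $B\cdot B$. One such zero, however distant, makes the series diverge factorially almost everywhere. A dichotomy for all analytic fields follows. If $B=a+\omega\times x$, the series converges almost everywhere after the addition of any uniform field. Otherwise it diverges almost everywhere after the addition of almost any uniform field. It also diverges for the dipole and for every nonuniform polynomial vacuum field. Kruskal's series for the magnetic moment diverges in the same cases.
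\end{abstract}

\section{Introduction}

A charged particle in a strong magnetic field gyrates rapidly, while the center of its gyration slides along the field and drifts slowly across it. The equations for this guiding center are power series in the mass-to-charge ratio $\ep$, as is the magnetic moment that the particle nearly conserves. The growth of the coefficients limits how much can be gained by going to higher order.

Kruskal \cite{Kruskal} constructed these series to all orders using near-identity transformations. Burby \cite{Burby} later obtained them from the motion of loops in phase space. His main result is that loop space dynamics is a fast-slow system whose unique formal slow manifold $y_\ep=\sum\ep^ny_n$ carries the all-orders guiding center dynamics. This is a statement about formal series, and it leaves three questions open.
\begin{enumerate}
\item How fast do the coefficients $y_n$ grow?
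\item How accurate is the best truncation?
\item For which fields does the series converge?
\end{enumerate}
Averaging theory supplies factorial upper bounds and exponentially small remainders for analytic systems \cite{Neishtadt84,BenettinSempio,RamisSchafke}, and it relates the exponent to singularities in complex time \cite{Treschev,Neishtadt00}. Upper bounds cannot identify the true growth, and they say nothing about divergence. The divergence of the guiding center series is widely expected, but I know of no proof of it for a static field.

In this article I will bound the growth from both sides. Theorem~\ref{thm:upper} shows that
\[
\gamma(\xi):=\limsup_{n\to\infty}\big(\|y_n(\xi)\|/n!\big)^{1/n}\le 1/R(\xi)
\]
for every analytic field, where $R(\xi)$ is read off from the leading-order orbit through $\xi$. Theorem~\ref{thm:trunc} uses this to replace Burby's all-orders equivalence by an estimate with error $e^{-\kappa/\ep}$, for any $\kappa<R$. Theorem~\ref{thm:sharp} proves that $\gamma=1/R$ almost everywhere on the set where $R$ is determined by a turning point, meaning a complex zero of $B\cdot B$ that a field line crosses transversally. The magnetic monopole shows that some hypothesis of this kind is necessary.

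On the third question, Theorem~\ref{thm:div} gives two explicit criteria for $\gamma>0$ almost everywhere. Theorem~\ref{thm:dich} decides the question for every analytic field up to the addition of a generic uniform field. Theorem~\ref{thm:mu} carries the upper bound and the divergence over to Kruskal's magnetic moment.

\section{The formal slow manifold in loop space}

This section recalls Burby's construction in a frame-free form and defines $R$.

\subsection{The Fast-Slow Split}

Let $B\not\equiv0$ be a real-analytic, divergence-free field on a connected open set $\OO\subset\R^3$. The Lorentz force law is $\dot x=v$, $\ep\dot v=v\times B(x)$, with $\ep>0$. Set
\[
Q=B\cdot B,\qquad \Omega=\sqrt Q,\qquad b=B/\Omega,\qquad Ja=a\times b,
\]
and write $\av{\cdot}$ for the average over $\theta\in\R/2\pi\mathbb Z$. A loop $(\tilde x(\theta),\tilde v(\theta))$ evolves by
\begin{equation}\label{loop}
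\partial_t\tilde x+\frac{\Omega}{\ep}\partial_\theta\tilde x=\tilde v,\qquad
\partial_t\tilde v+\frac{\Omega}{\ep}\partial_\theta\tilde v=\frac1\ep\,\tilde v\times B(\tilde x).
\end{equation}
Here and below $\Omega$, $b$ and $J$ are evaluated at $X=\av{\tilde x}$. Thus each point of the loop moves as a particle, and the parameter $\theta$ is shifted by a phase $S$ with $\dot S=\Omega/\ep$. Decompose the loop as
\begin{equation}\label{split}
\tilde x=X+\ep\rho,\qquad \tilde v=e^{\theta J}(V+q),\qquad \av\rho=\av q=0 .
\end{equation}
The slow variable is $\xi=(X,V)$, where $V=ub+w$ and $w\cdot b=0$. The fast variable is $y=(\rho,q)$. Burby's slow variables $(\bar x,\bar u,w_\perp)$ are $(X,u,w)$. His fast variables are $\rho$ and the components of $e^{\theta J}q$ in a moving frame, so the change of notation does not affect growth rates.

Define
\begin{gather*}
\delta B=\ep^{-1}\big(B(X+\ep\rho)-B(X)\big),\\
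F=e^{-\theta J}\Big[\tilde v\times\delta B-\big(\av{\tilde v}\cdot\nabla e^{\theta J}\big)(V+q)\Big],\qquad g=\big(\av{\tilde v},\av F\big).
\end{gather*}
Substituting \eqref{split} into \eqref{loop} gives
\[
\dot\xi=g,\qquad \ep\,\partial_t\rho+\Omega\,\partial_\theta\rho=\tilde v-\av{\tilde v},\qquad
\ep\,\partial_tq+\Omega\,\partial_\theta q=\ep\big(F-\av F\big).
\]
The failure of a graph $y=y(\xi)$ to be invariant is therefore measured by its \emph{defect}
\[
\DD(y)=\Big(\ep D\rho[g]+\Omega\partial_\theta\rho-\tilde v+\av{\tilde v},\ \ \ep Dq[g]+\Omega\partial_\theta q-\ep F+\ep\av F\Big).
\]
Let $I$ be the operator that kills constants and sends $e^{ik\theta}$ to $e^{ik\theta}/(ik)$ for $k\ne0$. The invariance equation $\DD(y)=0$ reads
\begin{equation}\label{inv}
q=\ep\,\Omega^{-1}I\big(F-Dq[g]\big),\qquad \rho=\Omega^{-1}I\big(\tilde v-\ep D\rho[g]\big).
\end{equation}
It determines $q_n$ and then $\rho_n$ from the terms of lower order, starting with $q_0=0$ and $\rho_0=\Omega^{-1}Ie^{\theta J}V$. The solution $y_\ep=\sum\ep^ny_n$ is the formal slow manifold. Each \emph{shape function} $y_n$ is a trigonometric polynomial in $\theta$, with coefficients polynomial in $V$, $1/\Omega$ and the derivatives of $B$ at $X$. I will write $\|y_n\|$ for the sum of the moduli of the Fourier coefficients of its components, and $Z_\ep(\xi,\theta)$ for the loop \eqref{split} with $y=y_\ep(\xi)$.

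By uniqueness, $y_\ep$ inherits the symmetries of \eqref{loop}. In particular, with $\Gamma_\psi(X,V)=(X,e^{\psi J}V)$,
\begin{equation}\label{equiv}
Z_\ep(\Gamma_\psi\xi,\theta)=Z_\ep(\xi,\theta+\psi).
\end{equation}
When $w=0$ the loop is therefore a single point $(X,\,ub+v_\perp(X,u))$, where $v_\perp=q|_{\theta=0}$. These \emph{point loops} form a graph that is formally invariant under the Lorentz force:
\begin{equation}\label{point}
\ep\frac{d}{dt}(ub+v_\perp)=\Omega\,v_\perp\times b,\qquad v_\perp\cdot b=0 .
\end{equation}
This equation determines the series $v_\perp$ uniquely.

\subsection{Mirror Motion in Complex Time}

Let $D\subset\C^3$ be a connected open set that contains $\OO$ and to which $B$ extends holomorphically. Dot and cross products are extended bilinearly. Let $\XX$ be the set of $(X,V)\in D\times\C^3$ with $Q(X)\ne0$, together with a choice of $\Omega$. The shape functions are holomorphic on $\XX$. Changing the sign of $\Omega$ only reverses $\theta$, so $\|y_n\|$ does not depend on that choice. A point of $\XX$ is \emph{real} if $X\in\OO$, $V\in\R^3$ and $\Omega>0$. ``Almost everywhere'' refers to Lebesgue measure on the real points.

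The leading-order slow vector field $g_0=g|_{y=y_0,\,\ep=0}$ is computed in \cite{Burby}. Use the time variable $s$ with $ds=\Omega\,dt$, so that $s/\ep$ is the gyrophase. The flow of $g_0$ conserves $\mu=w\cdot w/(2\Omega)$ and $V\cdot V=u^2+2\mu\Omega$, and satisfies
\begin{equation}\label{mirror}
\frac{dX}{ds}=\frac{uB}{Q},\qquad \frac{du}{ds}=-\mu\,b\cdot\nabla\log\Omega .
\end{equation}
The vector $w$ obeys a linear equation. In an orthonormal frame $(e_1,e_2,b=e_1\times e_2)$ it is
\begin{equation}\label{weq}
d\log(w_1\pm iw_2)=\tfrac12\,d\log\Omega\mp i\chi\,u\,dt,\qquad
\chi=(b\cdot\nabla e_1)\cdot e_2+\tfrac12\,b\cdot\nabla\times b .
\end{equation}

\begin{definition}
Let $\phi_s$ be the flow of $g_0/\Omega$. Then $R(\xi)\in(0,\infty]$ is the radius of the largest disc about $s=0$ on which $s\mapsto\phi_s(\xi)\in\XX$ is holomorphic.
\end{definition}

The function $R$ is lower semicontinuous, and it can be computed from \eqref{mirror} alone.

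\section{Accuracy of the slow manifold}

\subsection{Motivating Ideas}

The largest contribution to $y_{n+1}$ in \eqref{inv} is $-I\partial_sy_n$. Iterating this term produces $n$ derivatives along the mirror motion, which have size $n!/R^n$. Derivatives in other directions may be much more expensive, but each of them comes with the small factor $g-g_0$. I will use a norm in which $\ep\partial_s$ has norm less than one and $\ep$ itself is as small as desired. The invariance equation then becomes a contraction.

\subsection{Bounding the Shape Functions}

\begin{theorem}\label{thm:upper}
Let $\xi_0\in\XX$ and $0<\kappa<R(\xi_0)$. There is a constant $C$ such that
\[
\|y_n(\xi)\|\le C\,n!\,\kappa^{-n}
\]
for all $n$ and all $\xi$ in a complex neighborhood of $\xi_0$. In particular $\gamma\le1/R$. If $B$ depends holomorphically on parameters, the bound is locally uniform in them.
\end{theorem}

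\begin{proof}
Parameters may be treated as slow variables that do not move, so they need no separate discussion. The proof does not use the reality of $B$.

Fix $\kappa<\kappa_1<r<R(\xi_0)$. For small $\eta>0$ the map $\Phi(s,\zeta)=\phi_s(\xi_0+\zeta)$ is holomorphic near the closed polydisc $|s|\le r$, $|\zeta_j|\le\eta$. Pull all functions back by $\Phi$. Then $Df[g_0]$ becomes $\Omega\,\partial_sf$. Since $\Phi(s,\cdot)$ is locally invertible, each $\partial/\partial\xi_j$ becomes a combination of the $\partial/\partial\zeta_k$ with holomorphic coefficients.

Put $z=(s/r,\zeta/\eta)$ and $(M)_n=M(M+1)\cdots(M+n-1)$. For an integer $M\ge1$, consider the formal series $f=\sum f_{n\alpha k}\,\ep^nz^\alpha e^{ik\theta}$ for which
\begin{equation}\label{norm}
\|f\|_M=\sum_{n,\alpha,k}\frac{|f_{n\alpha k}|\,\kappa_1^{\,n}}{(M+|\alpha|)_n}
\end{equation}
is finite. They form a Banach algebra, because $(M+l+l')_{n+n'}\ge(M+l)_n(M+l')_{n'}$. The identity $(M+l-1)_{n+1}=(M+l-1)(M+l)_n$ and the inequality $l\le M+l-1$ give the last two of the bounds
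\begin{equation}\label{ops}
\|\ep f\|_M\le\frac{\kappa_1}{M}\|f\|_M,\qquad
\|\ep\partial_sf\|_M\le\frac{\kappa_1}{r}\|f\|_M,\qquad
\|\ep\partial_{\zeta_j}f\|_M\le\frac{\kappa_1}{\eta}\|f\|_M ,
\end{equation}
and the first is immediate. The operators $I$ and $\av\cdot$ have norm at most one. The $\ep$-independent coefficients in \eqref{inv} have finite norms that do not depend on $M$. For the rest of the proof, $C$ denotes constants independent of $M$.

Write $y=y_0+Y$ with $Y=(\varrho,q)$. Equation \eqref{inv} becomes $TY=\mathcal N(Y)$, where
\begin{align*}
TY&=\Big((1+\ep I\partial_s)\varrho-\Omega^{-1}Ie^{\theta J}q,\ \ (1+\ep I\partial_s)q\Big),\\
\mathcal N(Y)&=\ep\,\Omega^{-1}I\Big(-D\rho_0[g]-D\varrho[g-g_0],\ \ F-Dq[g-g_0]\Big).
\end{align*}
The operator $T$ is triangular and $\|\ep I\partial_s\|\le\kappa_1/r<1$. Hence $\|T^{-1}\|\le C$.

Let $\|Y\|_M\le\delta\le1$. The Taylor coefficients $\partial^\beta B(X)/\beta!$ have norm at most $C^{|\beta|+1}$. For large $M$, the series
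\begin{equation}\label{taylor}
\delta B=\sum_{|\beta|\ge1}\ep^{|\beta|-1}\rho^\beta\,\partial^\beta B(X)/\beta!
\end{equation}
therefore converges in the algebra. It follows that $F$ and $g$ are bounded and Lipschitz in $Y$ with constant $C$, and that $\|g-g_0\|_M\le C(\delta+1/M)$. By \eqref{ops},
\[
\|\mathcal N(Y)\|_M\le C\big(1/M+\delta^2\big),\qquad \operatorname{Lip}\mathcal N\le C(\delta+1/M).
\]
Choose $\delta$ small and then $M$ large. Then $T^{-1}\mathcal N$ is a contraction of the ball of radius $\delta$. The pulled-back equation determines its coefficients recursively, so the fixed point is the pullback of $y_\ep-y_0$.

Finally, define $\vartheta\in(0,1)$ by $\kappa=(1-\vartheta)\kappa_1$. The binomial theorem gives
\[
\frac{(M+l)_n}{n!}=\binom{M+l+n-1}{n}\le\vartheta^{-(M+l-1)}(1-\vartheta)^{-n}.
\]
For $s=0$, $|\zeta_j|\le\vartheta\eta$ and $n\ge1$, it follows that
\[
\|y_n\|\le\delta\,\kappa_1^{-n}\sup_l\,(M+l)_n\vartheta^l\le\delta\,\vartheta^{1-M}\,n!\,\kappa^{-n}.\qedhere
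\]
\end{proof}

\subsection{Truncated Loops Move as Guiding Centers}

Let $K$ be a compact set of real points, and fix $0<\kappa<\min_KR$. Since $R$ is $\Gamma$-invariant, I may assume that $K$ is too. Put
\[
N=\lfloor\kappa/\ep\rfloor,\qquad y^\ep=\sum_{n\le N}\ep^ny_n .
\]
Let $Z^\ep(\xi,\theta)$ and $g^\ep(\xi)$ be the loop and the slow vector field obtained from $y^\ep$. The equation $\dot\xi=g^\ep(\xi)$ is the optimally truncated guiding center equation.

\begin{theorem}\label{thm:trunc}
There is $\Lambda>0$ such that the following hold for small $\ep$.
\begin{enumerate}
\item[(a)] On a fixed neighborhood of $K$, $\|\DD(y^\ep)\|=O(\ep^ke^{-\kappa/\ep})$ for every $k$.
\item[(b)] Suppose that $\dot\xi=g^\ep(\xi)$ and $\xi(t)\in K$ for $0\le t\le t_1\le\kappa/(\Lambda\ep)$. Then the solution of \eqref{loop} with initial value $Z^\ep(\xi(0),\cdot)$ stays within $e^{\Lambda t-\kappa/\ep}$ of $Z^\ep(\xi(t),\cdot)$ on this interval, uniformly in $\theta$.
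\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $\kappa<\kappa_1<\kappa_2<\min_KR$. By Theorem~\ref{thm:upper} and Cauchy's estimate, $\|y_n\|+\|Dy_n\|\le Cn!\kappa_2^{-n}$ on a complex neighborhood of $K$. Fix $\xi$ there and fix $N$. Replace $\ep$ in the defect by an indeterminate $\sigma$, and use the algebra norm
\[
\Big\|\sum\sigma^nf_n\Big\|=\sum\frac{\|f_n\|}{\omega_n},\qquad \omega_n=\kappa_1^{-n}\prod_{j<n}\big(M+\min(j,N)\big).
\]
The polynomial $\sum_{n\le N}\sigma^ny_n$ and its $\xi$-derivative have norms bounded independently of $M$ and $N$, while $\|\sigma\|=\kappa_1/M$. Fix $M$ so large that \eqref{taylor} converges. The defect has no terms of order $n\le N$, and the terms $\Omega\partial_\theta y$ have none of order $n>N$. The defect therefore has bounded norm.

For small $\ep$ we have $\ep(M+N)<\kappa_1$, so $\omega_n\ep^n$ decreases with $n$. Setting $\sigma=\ep$ and using Stirling's formula gives
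\[
\|\DD(y^\ep)\|\le C\omega_{N+1}\ep^{N+1}\le CN^MN!\,(\ep/\kappa_1)^N\le CN^{M+1}(\kappa/\kappa_1)^Ne^{-\kappa/\ep}.
\]

(b) The coefficient bounds also give $y^\ep=y_0+O(\ep)$ on a complex neighborhood of $K$. So $E^\ep(\xi)=Z^\ep(\xi,0)$ is a near-identity diffeomorphism near $K$, and $g^\ep$ has a Lipschitz constant $\Lambda>0$ independent of $\ep$. If $L$ is the Lorentz vector field and $\DD=(\DD_\rho,\DD_q)$, then
\begin{equation}\label{defect}
DZ^\ep[g^\ep]+\frac\Omega\ep\,\partial_\theta Z^\ep-L(Z^\ep)=\big(\DD_\rho,\ \ep^{-1}e^{\theta J}\DD_q\big).
\end{equation}
The truncation still satisfies \eqref{equiv}, and $g^\ep$ commutes with $\Gamma$. In the coordinates $E^\ep$, the Lorentz vector field is therefore
\begin{equation}\label{normal}
\frac\Omega\ep\,\partial_\psi+g^\ep+O(\ep^ke^{-\kappa/\ep})\qquad\text{for every }k,
\end{equation}
where $\partial_\psi$ generates $\Gamma$.

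It follows that the particle starting at $Z^\ep(\xi(0),\theta)$ has the form $Z^\ep(\xi'(t),\theta+S'(t))$, with $\dot S'=\Omega(X')/\ep$ and $\dot\xi'=g^\ep(\xi')+O(\ep^ke^{-\kappa/\ep})$. Gronwall's inequality gives $|\xi'-\xi|\le C\ep^ke^{\Lambda t-\kappa/\ep}$. This keeps $\xi'$ near $K$ for $t\le t_1$. Integrating the equation for $S'$ loses one power of $\ep$. Hence every particle is within $C\ep^{k-1}e^{\Lambda t-\kappa/\ep}$ of $Z^\ep(\xi(t),\theta+S(t))$, where $\dot S=\Omega(X(t))/\ep$.

The mean position of the particles is equally close to $X(t)$. The phase shift in \eqref{loop} thus agrees with $S$ up to the loss of one more power of $\ep$. Take $k=3$.
\end{proof}

\section{Divergence of the slow manifold}

\subsection{Motivating Ideas}

A lower bound on $y_n$ has to rule out cancellation among a great many terms. I will do this directly for one complex model field, where the recursion turns out to be positive. Every field approaches this model under a suitable magnification near a turning point. The maximum principle then transfers the lower bound to the original field and to real points.

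\begin{definition}
A point $x_*\in D$ is a \emph{turning point} if $Q(x_*)=0$ and $B\cdot\nabla Q(x_*)\neq0$. The field $B$ is \emph{tame} if $(\|y_n\|/n!)^{1/n}\to0$ locally uniformly on the subset $w=0$ of $\XX$.
\end{definition}

The following facts are standard. They combine Hartogs' lemma with the theorem of Bedford and Taylor on negligible sets \cite{BedfordTaylor,Klimek}.

\begin{lemma}\label{lem:psh}
Let $H_n$ be plurisubharmonic and locally uniformly bounded above on a connected open subset of $\C^d$. Let $H^*$ be the upper semicontinuous regularization of $H=\limsup H_n$. Either $H_n\to-\infty$ locally uniformly, or $H^*$ is plurisubharmonic and $H=H^*>-\infty$ outside a pluripolar set. A pluripolar set meets $\R^d$ in a set of measure zero.
\end{lemma}

By Theorem~\ref{thm:upper}, the lemma applies to
\[
H_n=\frac1n\log\frac{\|y_n\|}{n!}
\]
on the connected set $(D\setminus\{Q=0\})\times\C^3$. Consequently,
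\begin{equation}\label{alt}
\text{if $B$ is not tame, then $\gamma>0$ almost everywhere.}
\end{equation}

The magnifications I need are complex similarities. For $G\in SO(3,\C)$ and nonzero $l,m\in\C$, let $B'(x')=m^{-1}G^{-1}B(x_*+lGx')$ and $\Omega'=\Omega/m$. The substitution $x=x_*+lGx'$, $v=Gv'$, $t=lt'$, $\ep=lm\,\ep'$ preserves \eqref{loop}. At corresponding points, therefore,
\begin{equation}\label{scale}
q_n'=(lm)^nG^{-1}q_n,\qquad \rho_n'=m(lm)^nG^{-1}\rho_n .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $B$ be tame. Let $B_\lambda$, for small $\lambda\ne0$, be such rescalings of $B$, with $l,m,G$ holomorphic in $\lambda$. Suppose that $B_\lambda(x')$ extends holomorphically to $\lambda=0$ near a point where $B_0\cdot B_0\ne0$. Then the shape functions of $B_0$ satisfy $(\|y_n\|/n!)^{1/n}\to0$ uniformly for $X'$ near that point, $w=0$ and $u$ bounded.
\end{lemma}

\begin{proof}
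By \eqref{scale} the conclusion holds for $B_\lambda$, uniformly on a small circle $|\lambda|=\text{const}$. The shape functions of $B_\lambda$ are holomorphic in $\lambda$ inside the circle, so the maximum principle applies.
\end{proof}

\subsection{Example: A Model Turning Point}

Let $x_*$ be a turning point, and put $a=B\cdot\nabla Q(x_*)$. The vector $e_+=B(x_*)$ is nonzero and null. Complete it to a basis $e_+,e_0,e_-$ with
\[
e_\pm\cdot e_\pm=e_0\cdot e_\pm=0,\qquad e_+\cdot e_-=e_0\cdot e_0=1,\qquad e_+\times e_-=ie_0 .
\]
Then $e_0\times e_\pm=\pm ie_\pm$. Define $G_\lambda e_\pm=\lambda^{\mp1}e_\pm$ and $G_\lambda e_0=e_0$, and set
\begin{equation}\label{blow}
B_\lambda(x')=\lambda^{-1}G_\lambda^{-1}B(x_*+\lambda^3G_\lambda x').
\end{equation}
Write $x'=pe_++x^0e_0+x^-e_-$ and $B=B^+e_++B^0e_0+B^-e_-$. Then
\[
B_\lambda=B^+e_++\lambda^{-1}B^0e_0+\lambda^{-2}B^-e_-,
\]
evaluated at $x_*+\lambda^2pe_++\lambda^3x^0e_0+\lambda^4x^-e_-$. Both $B^0$ and $B^-$ vanish at $x_*$, and $e_+\cdot\nabla B^-(x_*)=a/2$ because $Q=2B^+B^-+(B^0)^2$. So $B_\lambda$ is holomorphic at $\lambda=0$, with
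\begin{equation}\label{model}
B_0=e_++\tfrac12ap\,e_-,\qquad B_0\cdot B_0=ap .
\end{equation}

\begin{lemma}\label{lem:model}
At each point with $w=0$, $u\neq0$ and $p\ne0$, there is $c>0$ such that the shape functions of \eqref{model} satisfy
\[
\|y_n\|\ge c\,(n-1)!\,\Big|\frac{2u}{ap^2}\Big|^n\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
Here $b=e_+/\Omega+\Omega e_-/2$. With $f=e_+/\Omega-\Omega e_-/2$,
\[
f\times b=ie_0,\qquad e_0\times b=if,\qquad \frac{db}{dp}=-\frac f{2p},\qquad \frac{df}{dp}=-\frac b{2p}.
\]
Write $v=ub+\alpha f+\beta e_0$. Then $\dot p=(u+\alpha)/\Omega$. With $p$ as the independent variable, the Lorentz force law is
\[
\frac{du}{dp}=\frac{\alpha}{2p},\qquad
iap\,\beta=\ep(u+\alpha)\Big(\frac{d\alpha}{dp}-\frac u{2p}\Big),\qquad
iap\,\alpha=\ep(u+\alpha)\frac{d\beta}{dp}.
\]
Look for $(u,\alpha,\beta)=u_\infty(\hat u,\hat\alpha,\hat\beta)$, where $u_\infty$ is constant and $\hat u,\hat\alpha,\hat\beta$ are power series in $\tau=i\ep u_\infty/(ap^2)$ with $\hat u(0)=1$. In terms of $\vartheta=\tau\partial_\tau$, the equations are
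\begin{equation}\label{positive}
4\vartheta\hat u=-\hat\alpha,\qquad
\hat\beta=\tau(\hat u+\hat\alpha)\big(2\vartheta\hat\alpha+\tfrac12\hat u\big),\qquad
\hat\alpha=2\tau(\hat u+\hat\alpha)\,\vartheta\hat\beta .
\end{equation}
They determine the series recursively. The first gives $\hat u_n=-\hat\alpha_n/(4n)$ for $n\geq1$. The $n$th coefficients of $\hat u+\hat\alpha$ and $2\vartheta\hat\alpha+\frac12\hat u$ are therefore $(1-\frac1{4n})\hat\alpha_n$ and $(2n-\frac1{8n})\hat\alpha_n$, and their constant terms are $1$ and $\frac12$. By induction all $\hat\alpha_n$ and $\hat\beta_n$ are nonnegative, with
\[
\hat\beta_1=\tfrac12,\qquad \hat\beta_{n+1}\ge\Big(2n-\frac1{8n}\Big)\hat\alpha_n,\qquad \hat\alpha_{n+1}\ge2n\hat\beta_n .
\]
Since $\prod_n(1-\frac1{16n^2})>0$, this gives $\hat\alpha_n+\hat\beta_n\ge c\,2^n(n-1)!$.

It remains to use $u$ rather than $u_\infty$ as the parameter. Put $\sigma=i\ep u/(ap^2)$, so that $\tau=\sigma/\hat u(\tau)$. The series $1-\hat u$ has nonnegative coefficients, and hence so do $1/\hat u$ and the solution $\tau(\sigma)=\sigma+\cdots$. The coefficients of $\alpha/u=\hat\alpha/\hat u$ and $\beta/u=\hat\beta/\hat u$, as series in $\sigma$, are thus at least $\hat\alpha_n$ and $\hat\beta_n$. The graph $v_\perp=\alpha f+\beta e_0$ solves \eqref{point}, so it is $q|_{\theta=0}$. The bound follows.
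\end{proof}

\subsection{Turning Points Fix the Growth Rate}

\begin{definition}
A real point $\xi_0$ is \emph{limited by a turning point} if there is $s_*\in\C$ with $|s_*|=R(\xi_0)$ such that the position $X(s)$ of $\phi_s(\xi_0)$ tends to a turning point as $s\to s_*$ radially.
\end{definition}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $\xi_0$ be limited by a turning point, let $U$ be a real neighborhood of $\xi_0$, and let $\kappa>R(\xi_0)$. Then $\sup_U\|y_n\|\ge n!\,\kappa^{-n}$ for all large $n$.
\item[(b)] At almost every point that is limited by a turning point, $\gamma=1/R$.
\end{enumerate}
\end{theorem}

Since $n!(\ep/\kappa)^n\ge e^{-\kappa/\ep}$, part (a) says that no late term of the series is uniformly smaller than $e^{-\kappa/\ep}$ on $U$. In this sense the exponent in Theorem~\ref{thm:trunc} is optimal.

\begin{proof}
Write $R=R(\xi_0)$ and $h_n(s)=H_n(\phi_s(\xi_0))$ for $|s|<R$. Take any subsequence, and let $h^*$ be the regularized upper limit of $h_n$ along it. The main task is to show that
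\begin{equation}\label{claim}
h^*(0)\ge-\log R .
\end{equation}

\emph{Step 1: the orbit near $s_*$.} By \eqref{mirror}, the orbit lies on the complex field line $x(\ell)$ defined by $dx/d\ell=B$ and $x(0)=x_*$. On this line $Q=a\ell+O(\ell^2)$. Take $\lambda=\Omega$ as a parameter, so that $\ell=\lambda^2/a+O(\lambda^4)$ is holomorphic in $\lambda$. The constant $V\cdot V=u^2+2\mu\lambda$ is positive, since $\xi_0$ is real and $R<\infty$. So $u$ is holomorphic in $\lambda$, with $u_*=u(0)\neq0$. From $ds=Q\,d\ell/u$,
\begin{equation}\label{sstar}
s-s_*=\frac{\lambda^4}{2au_*}\big(1+O(\lambda)\big).
\end{equation}

Now apply the rescaling \eqref{blow}, with this same $\lambda$. Because $x(\ell)-x_*=\lambda^2e_+/a+O(\lambda^4)$, the rescaled position $X'(\lambda)$ is holomorphic at $\lambda=0$, where $p=1/a$. Also $\Omega'=1$.

To control $w$, let $e_1$ be the normalized projection of $e_0$ perpendicular to $b$, and let $e_2=b\times e_1$. This construction commutes with $G_\lambda$, and the rescaled frame is holomorphic at $\lambda=0$. For the model \eqref{model}, $e_1=e_0$ and $\nabla\times B_0=0$, so $\chi=0$. Hence, along the orbit, $\lambda^3\chi$ is holomorphic in $\lambda$ and vanishes at $0$. Since $u\,dt=\Omega\,d\ell=O(\lambda^2)\,d\lambda$, the form $\chi u\,dt$ is holomorphic. By \eqref{weq}, $w_1$ and $w_2$ are $\lambda^{1/2}$ times holomorphic functions.

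Put $\lambda=\nu^2$. The rescaled orbit $\xi'(\nu)$ is then holomorphic near $\nu=0$. At $\nu=0$ it has $w=0$, $u=u_*$ and $p=1/a$.

\emph{Step 2: equality near $s_*$.} Let $k_n(\nu)$ be the function $H_n$ of the field $B_{\nu^2}$, evaluated at $\xi'(\nu)$. It is subharmonic on a small disc about $0$. By \eqref{scale},
\[
k_n=H_n+4\log|\lambda|+o(1)
\]
locally uniformly on the punctured disc, where $H_n$ is evaluated on the original orbit. By \eqref{sstar}, the orbit continues along every path that stays close to $s_*$ and avoids it. The radius of analyticity at the point with parameter $\nu\ne0$ is therefore at least $|s-s_*|$. Theorem~\ref{thm:upper} gives
\[
\limsup k_n\le k:=\log\big|\lambda^4/(s-s_*)\big|
\]
on the punctured disc. It also bounds $k_n$ above on circles, and hence inside them.

The function $k$ is harmonic on the whole disc, with $k(0)=\log|2au_*|$. Lemma~\ref{lem:model} gives $\liminf k_n(0)\ge k(0)$. Thus, along the chosen subsequence, $k^*-k$ is subharmonic, nonpositive away from $0$, and nonnegative at $0$. It vanishes identically. In other words, $h^*(s)=-\log|s-s_*|$ for $|s|<R$ near $s_*$.

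\emph{Step 3: return to the real point.} The orbit is holomorphic on the union $W$ of the disc $|s|<R$ and a small disc about $s_*$ slit along the outward ray. For $0<t<1$, the circle with center $ts_*$ through $s_*$ meets $|s|=R$ only at $s_*$. So for $s$ near $ts_*$, the open disc of radius $|s-s_*|$ about $s$ lies in $W$.

By Theorem~\ref{thm:upper}, the subharmonic function $h^*+\log|s-s_*|$ is therefore nonpositive on a connected neighborhood of the open segment from $0$ to $s_*$. By Step 2 it attains the value zero there, so it vanishes on the whole segment. Upper semicontinuity at $s=0$ gives \eqref{claim}.

\emph{Step 4: conclusion.} If (a) failed, then along some subsequence $h_n\le-\log\kappa$ on a fixed real interval about $0$. The $h_n$ are also bounded above on a complex disc. The two-constants theorem on the disc slit along that interval gives $h^*(0)\le-\log\kappa$, contradicting \eqref{claim}.

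For (b), use the full sequence. The regularization in all six variables satisfies $H^*(\xi_0)\ge h^*(0)\ge-\log R(\xi_0)$ at every point limited by a turning point. By Lemma~\ref{lem:psh}, $\log\gamma=H^*$ almost everywhere. Theorem~\ref{thm:upper} gives the opposite inequality.
\end{proof}

\begin{remark}[The current sheet]
Let $B=(x_3,0,1)$, whose turning points are the planes $x_3=\pm i$. The speed $|dx_3/ds|=|u|/|1+x_3^2|$ is bounded as long as $x_3$ stays away from $\pm i$, and $x_1-x_3^2/2$ and $x_2$ are constant. An orbit can therefore become singular only by converging to a turning point. For this field $\gamma=1/R$ almost everywhere. At $x_3=0$, $w=0$, the orbit is $us=x_3+x_3^3/3$, and $R=2/(3|u|)$.
\end{remark}

\begin{remark}[The monopole]\label{rem:mono}
The formula $\gamma=1/R$ is false without a hypothesis. For $B=x/|x|^3$, Poincar\'e's vector $\ep\,x\times v-x/|x|$ is conserved. Rotating $(x,v)$ about this vector gives an exactly invariant family of loops. The family is analytic in $\ep$, with $\tilde x=x+O(\ep)$ and $\tilde v=e^{\theta J}v+O(\ep)$. So it is an analytic graph over $\xi$, the series converges, and $\gamma=0$. But $R<\infty$ whenever $V\ne0$, because $|X|^2$ grows quadratically in $t$ while $s=\int dt/|X|^2$ stays bounded.
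\end{remark}

\subsection{Fields with Divergent Series}

For divergence alone, the turning point need not be near the orbit, or even on its field line. There is also a second mechanism, which can be checked using only real data. Say that a real homogeneous polynomial field $P$ has a \emph{radial line} if $P(e)=he$ for some real unit vector $e$ and some $h\ne0$.

\begin{theorem}\label{thm:div}
Under each of the following conditions, $B$ is not tame and $\gamma>0$ almost everywhere.
\begin{enumerate}
\item[(a)] $B$ has a turning point in $D$.
\item[(b)] $B$ has a zero $x_0\in\OO$, and its lowest-order Taylor part at $x_0$ has a radial line.
\item[(c)] $B$ is a nonconstant polynomial, $D=\C^3$, and its top-degree part has a radial line.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{alt}, it suffices to show that $B$ is not tame. In case (a), Lemma~\ref{lem:limit} applied to \eqref{blow} would otherwise contradict Lemma~\ref{lem:model}. This argument also applies to complex fields.

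In cases (b) and (c), let $P$ be the homogeneous part in question and $d\ge1$ its degree. It is the value at $\lambda=0$ of $\lambda^{-d}B(x_0+\lambda x)$ or of $\lambda^dB(x/\lambda)$. Suppose that $B$ is tame, so that Lemma~\ref{lem:limit} applies to $P$ near $e$.

Write $x=re+x_\perp$, and take $\Omega=hr^d$ on the ray $x_\perp=0$. The transverse part of $P$ is $hr^{d-1}Ax_\perp+O(|x_\perp|^2)$ for a real $2\times2$ matrix $A$. Since $\nabla\cdot P=0$, its trace is $-d$. On the ray, \eqref{point} gives $v=ue$ to all orders. Near the ray, write the transverse part of the point loop velocity as $(u/r)\,m\,x_\perp+O(|x_\perp|^2)$. Linearizing the Lorentz force law gives
\begin{equation}\label{riccati}
J(m-A)=\tau\,(r\partial_rm-m+m^2),\qquad \tau=\frac{\ep u}{hr^{d+1}},
\end{equation}
where $J$ acts on $e^\perp$. Hence $m=\sum m_j\tau^j$ with constant matrices $m_j$ and $m_0=A$. Lemma~\ref{lem:limit} and Cauchy's estimate give $|m_j|\le C_\delta\,\delta^jj!$ for every $\delta>0$.

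Let $\alpha$ be an eigenvalue of $A$ with least real part, so that $\operatorname{Re}\alpha\le-d/2$. Let $c_0$ be an eigenvector for it, and put $\alpha_j=\alpha-(d+1)j$. The recursion
\[
(\alpha_j-A)c_j=\sum_{i=1}^jm_ic_{j-i}
\]
defines a formal solution $X_\perp=r^\alpha\sum c_j\tau^j$ of $r\partial_rX_\perp=mX_\perp$. We have $|(\alpha_j-A)^{-1}|\le C/j$ and $\sum_i\binom ji^{-1}\le3$. The numbers $t_j=|c_j|/(\delta^jj!)$ therefore satisfy $t_j\le(C'_\delta/j)\max_{i<j}t_i$. So they are bounded, for every $\delta$.

On the other hand, \eqref{riccati} implies $J(r\partial_r-A)X_\perp=\tau\,r\partial_r(r\partial_r-1)X_\perp$, that is,
\[
J(\alpha_{j+1}-A)c_{j+1}=\alpha_j(\alpha_j-1)c_j .
\]
Since $\operatorname{Re}\alpha_j\le-j-\frac12$, this gives $|c_{j+1}|\ge c\,(j+1)|c_j|$ with a fixed $c>0$. Taking $\delta<c$ yields a contradiction.
\end{proof}

\begin{corollary}\label{cor}
The series diverges factorially almost everywhere for
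\begin{enumerate}
\item[(i)] the point dipole;
\item[(ii)] every field with a nondegenerate zero in $\OO$;
\item[(iii)] every vacuum (curl-free) field with a zero in $\OO$;
\item[(iv)] every nonuniform polynomial vacuum field.
\end{enumerate}
In particular, a polynomial vacuum field has a convergent series if and only if it is uniform.
\end{corollary}

\begin{proof}
The dipole extends to $D=\{\operatorname{Re}\,x\cdot x>0\}$, where $Q$ is a constant multiple of $(x_1^2+x_2^2+4x_3^2)/(x\cdot x)^4$. Direct differentiation shows that $(2,0,i)$ is a turning point. For (ii), an invertible real $3\times3$ matrix has a nonzero real eigenvalue. For (iii) and (iv), the homogeneous part is $\nabla\varphi$ with $\varphi$ homogeneous, and a maximum point of $|\varphi|$ on the unit sphere gives a radial line. For a uniform field, $y_\ep=y_0$.
\end{proof}

\subsection{Adding a Uniform Field}

A complex uniform field can create a turning point wherever the symmetric part of $\nabla B$ is nonzero. This leads to a statement that needs no information about the complex zeros of $Q$.

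\begin{theorem}\label{thm:dich}
Let $B$ be any real-analytic, divergence-free field on a connected open subset of $\R^3$. Consider the fields $B+c$ with $c\in\R^3$.
\begin{enumerate}
\item[(a)] If $B=a+\omega\times x$ for constant vectors $a,\omega$, then for every $c$ the series $y_\ep$ converges almost everywhere.
\item[(b)] Otherwise, for almost every $c$, we have $0<\gamma<\infty$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
(b) The symmetric part of $\nabla B$ is nonzero at some point $x_*$, since otherwise $B$ would have the form in (a). Being traceless, it is not a multiple of the identity. So there is a complex null vector $e_+$ with $e_+\cdot\nabla B(x_*)\cdot e_+\ne0$. For $c_*=e_+-B(x_*)$, the complex field $B+c_*$ has a turning point at $x_*$, and so it is not tame.

Regard $H_n$ as a function of $(c,X,V)$ on the connected subset of $\C^3\times D\times\C^3$ where $(B+c)\cdot(B+c)\neq0$. It is locally uniformly bounded above by Theorem~\ref{thm:upper}. It does not tend to $-\infty$ locally uniformly, because of the slice $c=c_*$. Lemma~\ref{lem:psh} and Fubini's theorem give (b).

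(a) If $\omega=0$ the field is uniform. Otherwise $B+c$ is a screw pinch, invariant under translations along an axis and rotations about it. Let $\varpi$ be the distance to the axis. Let $\mathcal V_1,\mathcal V_2,\mathcal V_3$ be the generators, on slow variables, of these two symmetries and of $\Gamma$. Where $\varpi\ne0$ and $w\ne0$, the orbits of the three symmetries are the level sets of $(\varpi,u,w\cdot w)$. The time derivatives of these three quantities on the formal slow manifold therefore depend only on the quantities themselves.

Let $\Pi$ be the rotation by $\pi$ about a line meeting the axis at a right angle. It reverses the field, so
\[
(\tilde x,\tilde v)(\theta,t)\mapsto(\Pi\tilde x,-\Pi\tilde v)(-\theta,-t)
\]
is a symmetry of \eqref{loop}. It preserves $(\varpi,u,w\cdot w)$ and reverses time. The three time derivatives must therefore vanish.

Hence, on the formal slow manifold, $g=\sum g^j\mathcal V_j$, where the $g^j$ are fixed linear functionals of $g$ at each $\xi$. By equivariance, $Dy_\ep[\mathcal V_j]=\mathcal L_jy_\ep$. Here $\mathcal L_1=0$, $\mathcal L_2$ is the infinitesimal rotation about the axis, and $\mathcal L_3(\rho,q)=(\partial_\theta\rho,\partial_\theta q+Jq)$. Substituting in \eqref{inv} removes all $\xi$-derivatives.

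At fixed $\xi$ we obtain an equation $y=\mathcal T(y,\ep)$. The map $\mathcal T$ is analytic on the space of absolutely convergent Fourier series, because each $I\mathcal L_j$ is bounded. The derivative of $\mathcal T(y,0)=(\Omega^{-1}Ie^{\theta J}(V+q),0)$ is nilpotent. The analytic implicit function theorem gives a convergent solution, which equals $y_\ep$ by uniqueness of the formal solution.
\end{proof}

\section{The adiabatic invariant}

The magnetic moment is the action of a slow loop \cite{Kruskal,Burby}. By Stokes' theorem, this action divided by $\ep$ is
\[
\JJ=\av{\tilde v\cdot\partial_\theta\rho}+\int_0^1\big\langle B(X+\lambda\ep\rho)\cdot(\rho\times\partial_\theta\rho)\big\rangle\,\lambda\,d\lambda=\mu+O(\ep).
\]
Let $\JJ_\ep$ and $\JJ^\ep$ be its values on $y_\ep$ and on the truncation $y^\ep$. Let $E_\ep(\xi)=Z_\ep(\xi,0)$. Kruskal's series in particle variables is
\[
\mu_\ep=\JJ_\ep\circ E_\ep^{-1}=\sum\ep^n\mu_n(x,v),\qquad \mu_0=\frac{(v\times b)\cdot(v\times b)}{2\Omega}.
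\]
Scaling the velocity shows that $\mu_n$ is a homogeneous polynomial of degree $n+2$ in $v$. Changing the sign of $\Omega$ changes only the sign of $\mu_n$.

\begin{theorem}\label{thm:mu}
\begin{enumerate}
\item[(a)] The coefficients $\mu_n$ satisfy the bound of Theorem~\ref{thm:upper}.
\item[(b)] In the setting of Theorem~\ref{thm:trunc}, $\JJ^\ep\circ(E^\ep)^{-1}$ changes at a rate at most $e^{-\kappa/\ep}$ along any particle orbit, for as long as the orbit stays in $E^\ep(K)$.
\item[(c)] If $B$ is not tame, then $\limsup(|\mu_n|/n!)^{1/n}>0$ almost everywhere. In particular, Kruskal's series diverges factorially almost everywhere in the cases of Theorem~\ref{thm:div}, Corollary~\ref{cor} and Theorem~\ref{thm:dich}(b).
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Use the algebra \eqref{norm} without the variable $s$, on a small polydisc about $\xi_0$, with $\kappa<\kappa_1<R(\xi_0)$. By Theorem~\ref{thm:upper} it contains $y_\ep$, $Dy_\ep$ and $q/\ep$, with norms bounded independently of $M$. By \eqref{equiv}, $\partial_\theta\rho=D\rho[\partial_\psi]$. For large $M$ the algebra therefore contains $\JJ_\ep$, $\det DE_\ep$ and $\Psi=(E_\ep-\mathrm{id})/\ep$. The Lagrange inversion formula \cite{BCW} states that
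\[
\mu_\ep=\sum_\beta\frac{(-\ep\partial)^\beta}{\beta!}\big[\JJ_\ep\,\Psi^\beta\det DE_\ep\big].
\]
By \eqref{ops} this sum converges in the algebra. The last step in the proof of Theorem~\ref{thm:upper} now gives the bound.

(b) The action of a moving loop $\tilde z$ changes at the rate $\av{d\Theta(\partial_t\tilde z,\partial_\theta\tilde z)}$. Here $\Theta$ is the Liouville form of the particle, and $d\Theta=O(1/\ep)$. Insert $\partial_t\tilde z=DZ^\ep[g^\ep]$ from \eqref{defect}. The term proportional to $\partial_\theta Z^\ep$ contributes nothing. The Lorentz vector field contributes the average of the $\theta$-derivative of the energy, which also vanishes. Thus $D\JJ^\ep[g^\ep]=O(\ep^ke^{-\kappa/\ep})$ for every $k$. Since $\JJ^\ep$ is $\Gamma$-invariant and has a bounded derivative, \eqref{normal} gives (b).

(c) Suppose the upper limit vanishes on a set of positive measure. By (a) and Lemma~\ref{lem:psh}, $(|\mu_n|/n!)^{1/n}\to0$ locally uniformly. For every $\delta>0$, the coefficients of the polynomial $\mu_n(X,\cdot)$ then have total modulus at most $C_\delta\delta^nn!$, locally uniformly in $X$.

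The series $\JJ_\ep$ vanishes at $w=0$ and is even in $w$, so its differential vanishes there. Hence $\partial_v\mu_\ep=0$ on the point loops, which says that
\[
v_\perp=-\Omega\sum_{n\ge1}\ep^n\,\partial_v\mu_n(X,ub+v_\perp).
\]
This equation determines $v_\perp$ recursively. Fix any $\kappa>0$ and let $(X,u)$ range over a compact set. Use the algebra norm $\sum|f_n|\kappa^n/(M)_n$. On its unit ball, both the norm and the Lipschitz constant of the right side are at most
\[
C_\delta\sum_{n\ge1}(C\delta\kappa)^n\frac{n!}{(M)_n}\le\frac{C_\delta}{M}\sum_{n\ge1}(C\delta\kappa)^n ,
\]
after enlarging $C_\delta$, with $C$ independent of $\delta$ and $M$. Choose $\delta$ small and then $M$ large to obtain a contraction. The $n$th coefficient of $v_\perp$ is then at most $(M)_n\kappa^{-n}$. At $w=0$ we have $\rho=0$ and $q=e^{-\theta J}v_\perp$. Since $\kappa$ was arbitrary, $B$ is tame.

Finally, in the case of Theorem~\ref{thm:dich}(b), $B+c$ is not tame for almost every real $c$. Indeed, the proof of that theorem applies equally to the restriction of $H_n$ to $w=0$, as a function of $(c,X,u)$, because tameness concerns only this restriction.
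\end{proof}

\section{Discussion}

The loop space formulation, the fast-slow split, the leading-order equations and the identification of the magnetic moment with the loop action are taken from Burby \cite{Burby}. The results above relate to other earlier work as follows.

\medskip
\noindent(1) Exponentially accurate averaging over one phase is due to Neishtadt \cite{Neishtadt84}. Benettin and Sempio \cite{BenettinSempio} treated the charged particle, and Ramis and Sch\"afke \cite{RamisSchafke} proved factorial bounds for the averaging series. For related estimates on slow manifolds, see \cite{KristiansenWulff}. Treschev \cite{Treschev} and Neishtadt \cite{Neishtadt00} obtained explicit exponents from the complex-time behavior of the averaged motion. I do not claim that principle as new, nor the exponential smallness in Theorems~\ref{thm:trunc} and \ref{thm:mu}(b). What is added here is the pointwise growth rate of the series itself, with a matching lower bound. The norm \eqref{norm} is a variant of the formal norms of Boutet de Monvel and Kr\'ee \cite{BoutetKree}.

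\medskip
\noindent(2) The role of complex zeros of $|B|$ in nonadiabatic jumps of the magnetic moment is known from the asymptotic calculations of Hastie, Hobbs and Taylor \cite{HHT} and of Cohen, Rowlands and Foote \cite{CRF}. The asymptotic behavior of normal forms for a magnetic bottle is studied in \cite{EHC}. Factorial divergence has been established for linear oscillators with slowly varying parameters \cite{Gjaja,Bhattacharjee}. In a static field, the equation near a turning point is nonlinear and all orders contribute to it. The positivity of \eqref{positive} shows that these contributions do not cancel.

\medskip
\noindent(3) The use of potential theory to pass from one divergent example to generic divergence goes back to Ilyashenko and P\'erez-Marco \cite{PerezMarco}. Here it is applied to the position and the magnification as well as to the field. This is why it gives exact rates and results for individual fields. Linearizing about a straight-line solution, as in Theorem~\ref{thm:div}(b,c), is a familiar device in proofs of non-integrability \cite{Yoshida}. On the convergent side, Hollas, Agarwal, Burby and Brizard \cite{Hollas} constructed exact magnetic moments for slabs and screw pinches. Theorem~\ref{thm:dich}(a) is a loop space counterpart of their result.

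\medskip
Several questions remain. Theorem~\ref{thm:dich} does not classify the individual fields with convergent series. The monopole shows that such a classification must include fields with a mirror force. The optimality in Theorem~\ref{thm:sharp} concerns the terms of the series. It gives no lower bound on the actual change of the magnetic moment along an orbit, and it does not exclude exact invariants that are merely asymptotic to the series. The linear examples in \cite{Bhattacharjee,UpdikeBurby} show that these are separate issues. Finally, I have not shown that the time scale $1/\ep$ in Theorem~\ref{thm:trunc}(b) is optimal.

\end{document}
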